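\documentclass[a4paper,10pt,oneside,fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Anomalous Regularization: an Elementary Proof]{An Elementary Proof of Anomalous Regularization in the Kazantsev-Kraichnan Model}
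\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bagnara, Grotto and Maurelli proved that a vector field transported and stretched by a rough, white-in-time Gaussian velocity has a well-posed evolution in certain negative Sobolev spaces, and that it gains regularity. We give a short, self-contained proof. The central estimate, originally obtained with Mellin transforms, follows from the divergence theorem in frequency space and a monotonicity property of the velocity spectrum. It has a sign at every frequency, so the squared Sobolev norm of the solution turns out to be a supermartingale. The argument also covers a wider range of Sobolev indices.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A vector field $M$ on $\R^d$ which is carried along by an incompressible velocity $u$ obeys
\begin{equation}\label{eq:KK}
    \partial_t M+(u\cdot\nabla)M=(M\cdot\nabla)u,\qquad \nabla\cdot M=0.
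\end{equation}
For $d=3$ this is the law of the magnetic field in a perfect conductor, and of the vorticity in an ideal fluid. In the \emph{Kazantsev-Kraichnan model} \cite{Kaz,Kra} the velocity is a prescribed centered Gaussian field, with
\begin{equation}\label{eq:cov}
\begin{aligned}
    &\E[u(t,x)u(t',y)^\top]=\delta_0(t-t')\,Q(x-y),\qquad
    Q(x)=\int_{\R^d}q(|k|)P_k^\perp e^{ik\cdot x}\dd k,\\
    &q(r)=(2\pi)^{-d/2}(1+r^2)^{-d/2-\alpha},\qquad \alpha\in(0,1).
\end{aligned}
\end{equation}
Here $P_k^\perp$ is the orthogonal projection onto $k^\perp$. The spatial H\"older exponent of $u$ is just below $\alpha$, so the factor $\nabla u$ in the stretching term is not a function. Nevertheless, Bagnara, Grotto and Maurelli \cite[Theorem 3.12]{BGM} showed that in an explicit range of parameters \eqref{eq:KK} is well posed in $\dot H^{-s}$, and that its solutions gain $1-\alpha$ derivatives. We give an elementary proof of their theorem, in the following stronger form.

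\begin{theorem}[Informal statement, made precise in Theorem \ref{thm:main}]
Let $d$, $\alpha$, $s$ be as in Hypothesis \ref{hp}. Each $M_0\in\dot H^{-s}_\dv$ gives rise to exactly one solution of \eqref{eq:KK} in $L^2_{t,\omega}(\dot H^{-s+1-\alpha}_\dv)$. The process $\|M_t\|^2_{\dot H^{-s}}$ is a supermartingale, and for some $\eta>0$, $\rho\ge0$,
\begin{equation*}
    \E\|M_t\|^2_{\dot H^{-s}}+\eta\int_0^t\E\|M_r\|^2_{\dot H^{-s+1-\alpha}}\dd r\le(1+\rho t)\|M_0\|^2_{\dot H^{-s}}.
\end{equation*}
\end{theorem}

\begin{remark}
In dimension three the hypothesis reads
\begin{equation*}
    0<\alpha<\frac12,\qquad \Big|s-\frac74+\frac\alpha2\Big|<\frac{\sqrt3}{4}\sqrt{3-4\alpha-4\alpha^2}.
\end{equation*}
In every dimension, \cite{BGM} assumes in addition that $s<d/2$, and its estimate allows exponential growth in time.
\end{remark}

Let us describe the strategy. For a radial weight $g$, It\^o's formula gives formally
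\begin{equation}\label{eq:formal}
    \frac{\mathrm d}{\mathrm dt}\,\E\int_{\R^d}g(n)|\widehat M_t(n)|^2\dd n=\E\int_{\R^d}\cL g(n)|\widehat M_t(n)|^2\dd n,
\end{equation}
where $\cL$ is an explicit integral operator. The main task is to bound $\cL g$ for $g=|n|^{-2s}$. In \cite{BGM} this is done by splitting $\cL g$ into three integrals and expanding each at high frequency by Mellin transforms and residues. Existence then comes from viscous approximations, tightness in weighted spaces and Skorokhod's theorem. Uniqueness requires a further estimate of the integrals with truncated weights.

We evaluate none of these integrals. A single flux identity compares all the terms of $\cL g$ with one positive quantity. The comparison goes in the right direction because
\begin{equation}\label{eq:mono}
    r\mapsto r^{d+2\alpha}q(r)\quad\text{is increasing.}
\end{equation}
Existence then follows by taking a weak limit of Galerkin approximations, since the equation is linear. For uniqueness we test \eqref{eq:formal} with the minimum of two power weights. The kernel of $\cL$ is nonnegative off the diagonal, so this needs no new estimate. The same step yields all the bounds on the solution.

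Several ingredients come from earlier work. In the physics literature, \eqref{eq:formal} is the mode-coupling equation of Kazantsev \cite{Kaz} and Kulsrud and Anderson \cite{KA}; see \cite{SBK} for general $d$. The value $\alpha=1/2$ is the known three-dimensional dynamo threshold \cite{Kaz,Ver,Vin}. The Fourier expression of the It\^o term, its reduction to a scalar by isotropy, and the polynomial that determines the range of parameters are all in \cite{BGM}. We derive them again, and use no statement from that paper. Weak limits of Galerkin schemes are classical \cite{KR}, and taking the minimum of two supersolutions is a standard device of potential theory.

For passive scalars, regularization in negative Sobolev norms is due to Coghi and Maurelli \cite{CM} and to Galeati, Grotto and Maurelli \cite{GGM}, who introduced the Mellin transform method used in \cite{BGM}. Other approaches rely on the two-point correlation \cite{DGP} or, on the torus, on lattice Poincar\'e inequalities \cite{Row}. For scalars at the critical exponent $\alpha=1$, Bagnara and Grotto \cite{BG} replace Mellin transforms by a Taylor expansion. Like us, they first establish the spectral balance for compactly supported weights. We are not aware of a proof for the rough vector model other than that of \cite{BGM}.

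Section \ref{sec:heur} explains where the range of parameters comes from. Section \ref{sec:setting} sets up the equation and states the theorem. The bound on $\cL$ is proved in Section \ref{sec:estimate}, existence in Section \ref{sec:existence}, and uniqueness and regularization in Section \ref{sec:uniqueness}.

\subsection{Notation}
We set $\widehat f(n)=(2\pi)^{-d/2}\int f(x)e^{-in\cdot x}\dd x$ and $\langle n\rangle=(1+|n|^2)^{1/2}$, and write $q(k)$ for $q(|k|)$. The dot product is bilinear also on $\C^d$. A \emph{weight} is a radial Borel function $g:\R^d\setminus\{0\}\to[0,\infty]$, and
\begin{equation*}
    \|f\|_g^2=\int_{\R^d}g(n)|\widehat f(n)|^2\dd n\in[0,\infty],\qquad g_a(n)=|n|^{-2a}.
\end{equation*}
The spaces $\dot H^{-a}$ and $H^{-a}$ of real vector fields correspond to the weights $g_a$ and $\langle n\rangle^{-2a}$. The subscript $\dv$ imposes $n\cdot\widehat f(n)=0$. We abbreviate
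\begin{equation*}
    H=\dot H^{-s}_\dv,\qquad V=\dot H^{-s+1-\alpha}_\dv,\qquad X=H^{-s-2}_\dv,
\end{equation*}
so that $H$ has weight $g_s$ and $V$ has weight $g_{s+\alpha-1}$. The subscripts $t$ and $\omega$ refer to $[0,T]$ and $\Omega$. Constants implied by $\lesssim$ depend only on $d$, $\alpha$ and the Sobolev indices.

\section{Heuristics and Range of Parameters}\label{sec:heur}

\subsection{The statistically self-similar case}
This subsection is motivation only. If $q(r)$ is replaced by a multiple of $r^{-d-2\alpha}$, scaling forces $\cL g_s=-\eta\,g_{s+\alpha-1}$ for some real $\eta$. The computation of Section \ref{sec:estimate} then writes $\cL g_s$ as a sum of two multiples of one positive function, with coefficients
\begin{equation*}
    -\frac{(s-1)(d+2-2s)}{\alpha}\qquad\text{and}\qquad\frac{4(d-2)(s+\alpha-1)}{d-1}.
\end{equation*}
So $\eta$ has the sign of
\begin{equation}\label{eq:kappa}
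    \kappa(s)=(d-1)(s-1)(d+2-2s)-4\alpha(d-2)(s+\alpha-1).
\end{equation}
By \eqref{eq:mono}, the true spectrum decays more slowly than the pure power at every scale. We shall see that this can only lower both terms.

\subsection{The admissible parameters}
Let
\begin{align*}
    &\alpha^+_d=-\frac{d-1}{4}+\frac14\sqrt{\frac{2(d-1)^3}{d-2}},\qquad
    s^\pm_{d,\alpha}=\frac d4+1-\alpha\frac{d-2}{d-1}\pm\frac{\sqrt{d\,\Delta_{d,\alpha}}}{4(d-1)},\\
    &\Delta_{d,\alpha}=d(d-1)^2-8\alpha(d-1)(d-2)-16\alpha^2(d-2).
\end{align*}

\begin{hypothesis}\label{hp}
We assume $d\ge3$, $\alpha\in(0,\alpha_d^+\wedge1)$ and $s\in(s^-_{d,\alpha},s^+_{d,\alpha})$.
\end{hypothesis}

This is \cite[Hypothesis 3.11]{BGM} without the restriction $s<d/2$. It is in force from now on, and we use it only through
\begin{equation}\label{eq:range}
    \kappa(s)>0,\qquad 1<s<s+\alpha<\frac d2+1.
\end{equation}
To check \eqref{eq:range}, write
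\begin{equation*}
    \kappa(s)=-2(d-1)(s-1)^2+\big(d(d-1)-4\alpha(d-2)\big)(s-1)-4\alpha^2(d-2).
\end{equation*}
The discriminant is $d\,\Delta_{d,\alpha}$, which is positive for $0<\alpha<\alpha_d^+$, and the roots are $s^\pm_{d,\alpha}$. Hence $\kappa(s)>0$. The middle coefficient is positive, because $d(d-1)>4(d-2)$, so $s>1$. Dividing \eqref{eq:kappa} by $s-1$ now gives $(d-1)(d+2-2s)>4\alpha(d-2)\ge2\alpha(d-1)$, that is, $s+\alpha<d/2+1$.

\section{Rigorous Setting and Main Result}\label{sec:setting}

\subsection{The noise}
Let $(\Omega,\mathcal A,(\cF_t)_t,\P)$ satisfy the usual conditions, and let $W$ be an $(\cF_t)_t$-Wiener process with spatial covariance $Q$; formally $u=\partial_tW$. Its covariance operator $\cQ\varphi=Q\ast\varphi$ has symbol $(2\pi)^dq(k)P_k^\perp$. Fix an orthonormal basis $(e_j)_j$ of $L^2_\dv$ and put $\sigma_j=\cQ^{1/2}e_j$, that is,
\begin{equation*}
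    \widehat\sigma_j=(2\pi)^{d/2}\sqrt q\;\widehat e_j,\qquad \sigma_j\in H^{d/2+\alpha}_\dv.
\end{equation*}
Then $W=\sum_j\sigma_jW^j$ with independent standard $(\cF_t)_t$-Brownian motions $W^j$, and $\int\Psi\dd W=\sum_j\int\Psi\sigma_j\dd W^j$ \cite[Sections 4.1 and 4.2]{DPZ}. We denote by $\theta$ the angle between $n$ and $k$. By isotropy,
\begin{equation}\label{eq:c0}
    Q(0)=c_0I,\qquad c_0=\int_{\R^d}q(k)\sin^2\theta\dd k\quad\text{for every }n\ne0.
\end{equation}

We use It\^o's formula \cite[Theorem 4.32]{DPZ} in the following form. Let $\mathrm dY=F\dd t+\sum_jG_j\dd W^j$ in a separable Hilbert space, with $Y_0$ deterministic and $\E\int_0^T(\|F\|^2+\sum_j\|G_j\|^2)\dd t<\infty$. If $\mathfrak a$ is a bounded symmetric bilinear form, then
\begin{equation}\label{eq:ito}
    \mathfrak a(Y_t,Y_t)-\int_0^t\Big(2\mathfrak a(Y_r,F_r)+\sum_j\mathfrak a(G_{j,r},G_{j,r})\Big)\dd r\quad\text{is a martingale.}
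\end{equation}
It is a true martingale because $\E\sup_t\|Y_t\|^2<\infty$, so that the square root of its quadratic variation is integrable.

\subsection{The transport plus stretching operator}
For smooth divergence-free fields, $B[M]v=(v\cdot\nabla)M-(M\cdot\nabla)v$ has Fourier transform
\begin{equation}\label{eq:B}
    \widehat{B[M]v}(p)=\frac{i}{(2\pi)^{d/2}}\int_{\R^d}\Big[\big(\widehat v(k)\cdot p\big)\widehat M(p-k)-\big(\widehat M(p-k)\cdot p\big)\widehat v(k)\Big]\dd k,
\end{equation}
which is orthogonal to $p$. By Cauchy-Schwarz and $\langle p-k\rangle\lesssim\langle p\rangle\langle k\rangle$, the integral is $\lesssim\langle p\rangle^{d/2+\alpha+1}\|M\|_{H^{-d/2-\alpha}}\|v\|_{H^{d/2+\alpha}}$. Hence \eqref{eq:B} defines the unique continuous extension of $B$ to $M\in H^{-d/2-\alpha}_\dv$ and $v\in H^{d/2+\alpha}_\dv$, with values in tempered distributions.

For a weight $g$ we set
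\begin{equation}\label{eq:K}
\begin{aligned}
    &\cK g(n)=\int_{\R^d}q(k)\sin^2\theta\,\Big(|n|^2+|k|^2+\frac{2\,n\cdot k}{d-1}\Big)g(n+k)\dd k,\\
    &\cL g(n)=\cK g(n)-c_0|n|^2g(n).
\end{aligned}
\end{equation}
The kernel of $\cK$ is nonnegative. We apply $\cL$ only when both terms are finite.

\begin{lemma}\label{lem:B}
For every $M\in H^{-d/2-\alpha}_\dv$ and every weight $g$,
\begin{equation}\label{eq:HS}
    \sum_j\|B[M]\sigma_j\|_g^2=\|M\|_{\cK g}^2.
\end{equation}
Moreover, for $1\le a<d/2+1$,
\begin{equation}\label{eq:crude}
    \cK g_a(n)\le4\int_{\R^d}q(k)|n+k|^{2-2a}\dd k\lesssim g_{a-1}(n).
\end{equation}
\end{lemma}

\begin{proof}
Fix $p$, and write $n=p-k$ and $m=\widehat M(n)$, so that $m\cdot n=0$. By \eqref{eq:B},
\begin{equation*}
    \widehat{B[M]\sigma_j}(p)=i\int_{\R^d}\sqrt{q(k)}\;T_k\widehat e_j(k)\dd k,\qquad T_ke=(e\cdot n)m-(m\cdot k)e\quad(e\cdot k=0).
\end{equation*}
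The $\widehat e_j$ form an orthonormal basis of the space of $\phi\in L^2(\R^d;\C^d)$ with $k\cdot\phi(k)=0$. Parseval's identity therefore gives $\sum_j|\widehat{B[M]\sigma_j}(p)|^2=\int q(k)\|T_k\|_\HS^2\dd k$. Summing over an orthonormal basis of $k^\perp$, and using $m\cdot P_k^\perp n=-(m\cdot k)(n\cdot k)/|k|^2$ for the cross term, we find
\begin{equation*}
    \|T_k\|_\HS^2=|m|^2|n|^2\sin^2\theta+\Big(d-1+\frac{2\,n\cdot k}{|k|^2}\Big)|m\cdot k|^2.
\end{equation*}
Multiply by $q(k)g(p)$ and integrate in the variables $(n,k)$. For fixed $n$, average over the rotations of $k$ that fix $n$. Since $m\cdot n=0$, this replaces $|m\cdot k|^2$ by $|m|^2|k|^2\sin^2\theta/(d-1)$ and changes nothing else. This proves \eqref{eq:HS}.

Both $|n|\sin\theta=|P_k^\perp(n+k)|$ and $|k|\sin\theta=|P_n^\perp(n+k)|$ are at most $|n+k|$, which gives the first inequality in \eqref{eq:crude}. For the second, use $q\in L^1(\R^d)$ where $|n+k|\ge|n|/2$. In the remaining ball use $q(k)\lesssim|n|^{-d}$ and $2a-2<d$.
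\end{proof}

\subsection{Definition of solution}
As in \cite{BGM}, the Stratonovich equation \eqref{eq:KK} is defined through its It\^o form,
\begin{equation}\label{eq:sol}
    M_t=M_0+\Phi(M)_t,\qquad\Phi(M)_t=-\int_0^tB[M_r]\dd W_r+\frac{c_0}{2}\int_0^t\Delta M_r\dd r.
\end{equation}
By \eqref{eq:range}, both $H$ and $V$ embed in $X$, and $V$ embeds in $H^{-d/2-\alpha}$. Lemma \ref{lem:B} with $a=s+\alpha$ gives
\begin{equation*}
    \|\Delta M\|_X^2+\sum_j\|B[M]\sigma_j\|_X^2\lesssim\|M\|_V^2.
\end{equation*}
Let $\mathbb V$ be the Hilbert space of progressively measurable elements of $L^2_{t,\omega}(V)$. By Doob's inequality, $\Phi$ is a bounded linear map from $\mathbb V$ to $L^2_\omega(C_t(X))$.

\begin{definition}\label{def:sol}
A \emph{solution} with datum $M_0\in H$ is an adapted process $M$, with continuous paths in $X$, which belongs to $L^2_{t,\omega}(V)$ and almost surely satisfies \eqref{eq:sol} for all $t\in[0,T]$.
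\end{definition}

This class contains the uniqueness class of \cite{BGM}. The definition there also requires $M$ to be progressively measurable in $H$, with paths in $L^2_t(H)$. For us these properties are part of the conclusion.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Under Hypothesis \ref{hp} there are $\eta>0$ and $\rho\ge0$, depending only on $d$, $s$ and $\alpha$, with the following properties. Let $T>0$ and $M_0\in H$, and let the filtered probability space and the Wiener process $W$ be given.
\begin{itemize}
\item \textbf{Strong existence:} There is a solution $M$ with datum $M_0$.
\item \textbf{Pathwise uniqueness:} Any two such solutions are indistinguishable.
\item \textbf{Regularization:} $M$ is an $H$-valued progressively measurable process, and $\sup_{t\le T}\|M_t\|_H<\infty$ almost surely. The process $\|M_t\|_H^2$ is a supermartingale, and for all $t\in[0,T]$,
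\begin{equation}\label{eq:gain}
    \E\|M_t\|_H^2+\eta\int_0^t\E\|M_r\|_V^2\dd r\le(1+\rho t)\|M_0\|_H^2.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
The supremum over $t\le T$ of the left-hand side of \eqref{eq:gain} is at most $e^{\rho T}\|M_0\|_H^2$. In \cite{BGM} this bound is displayed with the supremum on the first term only. On any fixed interval that version follows too, with $\rho+1/T$ in place of $\rho$, since
\begin{equation*}
    \sup_{t\le T}\E\|M_t\|_H^2+\eta\int_0^T\E\|M_r\|_V^2\dd r\le(2+\rho T)\|M_0\|_H^2\le e^{1+\rho T}\|M_0\|_H^2.
\end{equation*}
If the constants are to be independent of $T$, the supremum has to include the integral. Otherwise we would have $\eta\int_0^T\E\|M_r\|_V^2\dd r\le(e^{\rho T}-1)\|M_0\|_H^2$ for all $T$. As $\E M_r=e^{c_0r\Delta/2}M_0$, Jensen's inequality and $T\to0$ would give $\eta\|M_0\|_V^2\le\rho\|M_0\|_H^2$, which fails for data of high frequency.
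\end{remark}

\section{Regularization Estimate}\label{sec:estimate}

\begin{proposition}\label{prop:main}
Let $1<a<d/2+1$. There are constants $\gamma_a,C_a>0$ and a function $\Lambda_a\ge0$ such that, on $\R^d\setminus\{0\}$,
\begin{gather}
    \cL g_a\le-\frac{\kappa(a)}{\alpha(d-1)}\,\Lambda_a,\label{eq:sign}\\
    0\le\gamma_a\,g_{a+\alpha-1}-\Lambda_a\le C_a\,g_a.\label{eq:size}
\end{gather}
\end{proposition}

\begin{proof}
Fix $n\ne0$, put $\nu=d+2-2a\in(0,d)$, and define
\begin{equation*}
    h(p)=|P_n^\perp p|^2|p|^{-2a},\qquad b(r)=\int_{|p-n|<r}h(p)\dd p,\qquad\Lambda_a(n)=\int_0^\infty q(r)\,b(r)\,\frac{\mathrm dr}{r}.
\end{equation*}

\emph{Step 1: the flux identity.}
Since $h$ is homogeneous of degree $2-2a$, the vector field $h(p)\,p$ has divergence $\nu h$ away from the origin. Its flux through $\{|p|=\varepsilon\}$ is $O(\varepsilon^\nu)$. The divergence theorem thus gives, for $r\ne|n|$,
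\begin{equation}\label{eq:flux}
    r^{d-1}\int_{\Sph}(z\cdot p)\,h(p)\dd z=\nu\,b(r),\qquad p=n+rz.
\end{equation}

\emph{Step 2: proof of \eqref{eq:sign}.}
With $p=n+k$ we have $h(p)=|k|^2\sin^2\theta\,|p|^{-2a}$ and
\begin{equation*}
    |n|^2+|k|^2+\frac{2\,n\cdot k}{d-1}=|p|^2+\frac{2(d-2)}{d-1}\big(|k|^2-p\cdot k\big).
\end{equation*}
By \eqref{eq:c0} and \eqref{eq:K}, it follows that $\cL g_a(n)=I_1+\frac{2(d-2)}{d-1}I_2$, where
\begin{align*}
    I_1&=\int_{\R^d}q(k)\sin^2\theta\,\big(|p|^{2-2a}-|n|^{2-2a}\big)\dd k,\\
    I_2&=\int_{\R^d}q(k)h(p)\dd k-\int_{\R^d}q(k)h(p)\frac{p\cdot k}{|k|^2}\dd k.
\end{align*}
All three integrals converge absolutely, by $|k|\sin\theta\le|p|$ and \eqref{eq:crude}. The monotonicity \eqref{eq:mono} implies
\begin{equation}\label{eq:q}
    -q'(r)\le(d+2\alpha)\frac{q(r)}{r},\qquad
    \int_r^\infty q(\ell)\ell^{d-1}\dd\ell\ge\frac{q(r)r^d}{2\alpha}.
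\end{equation}

The first integral in $I_2$ equals $\int_0^\infty(-q'(r))b(r)\dd r$, by Tonelli's theorem. The second equals $\nu\Lambda_a(n)$, by polar coordinates and \eqref{eq:flux}. So \eqref{eq:q} gives
\begin{equation}\label{eq:I2}
    I_2\le(d+2\alpha-\nu)\Lambda_a(n)=2(a+\alpha-1)\Lambda_a(n).
\end{equation}

For $I_1$ we differentiate along the rays $p=n+rz$, on which $\theta$ is constant:
\begin{equation*}
    \sin^2\theta\;\partial_r|p|^{2-2a}=-2(a-1)\,r^{-2}(z\cdot p)\,h(p).
\end{equation*}
The only singularity of this function is at $p=0$, where it is $O(|p|^{3-2a})$ and hence integrable. Integrating over $(0,\ell)\times\Sph$ and using \eqref{eq:flux}, we get
\begin{equation*}
    \int_{\Sph}\sin^2\theta\,\big(|n+\ell z|^{2-2a}-|n|^{2-2a}\big)\dd z=-2(a-1)\nu\int_0^\ell\frac{b(r)}{r^{d+1}}\dd r.
\end{equation*}
Multiply by $q(\ell)\ell^{d-1}$ and integrate in $\ell$. Tonelli's theorem and \eqref{eq:q} give
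\begin{equation}\label{eq:I1}
    I_1=-2(a-1)\nu\int_0^\infty\frac{b(r)}{r^{d+1}}\int_r^\infty q(\ell)\ell^{d-1}\dd\ell\dd r\le-\frac{(a-1)\nu}{\alpha}\Lambda_a(n).
\end{equation}
By the definition \eqref{eq:kappa} of $\kappa$, the bounds \eqref{eq:I2} and \eqref{eq:I1} add up to \eqref{eq:sign}.

\emph{Step 3: proof of \eqref{eq:size}.}
By scaling, $b(r)=|n|^\nu\beta(r/|n|)$, where $\beta$ is the function $b$ of any unit vector $n$. We have
\begin{equation*}
    0<\beta(r)\lesssim\min(r^{d+2},r^\nu).
\end{equation*}
Indeed, if $|n|=1$ and $r\le1/2$, then $h\lesssim r^2$ on the ball $\{|p-n|<r\}$. If $r\ge1/2$, this ball lies in $\{|p|<3r\}$, and $h(p)\le|p|^{2-2a}$.

Let $q_0(r)=(2\pi)^{-d/2}r^{-d-2\alpha}\ge q(r)$. Since $\alpha<1$ and $\nu<d$, the constant $\gamma_a=\int_0^\infty q_0(r)\beta(r)\dd r/r$ is finite and positive. Scaling again, and using $b(r)\lesssim|n|^{-2a}r^{d+2}$, we obtain
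\begin{align*}
    0\le\gamma_a|n|^{2-2a-2\alpha}-\Lambda_a(n)&=\int_0^\infty\big(q_0(r)-q(r)\big)b(r)\frac{\mathrm dr}{r}\\
    &\lesssim|n|^{-2a}\int_0^\infty\big(q_0(r)-q(r)\big)r^{d+1}\dd r.
\end{align*}
The last integrand is $O(r^{1-2\alpha})$ at zero and $O(r^{-1-2\alpha})$ at infinity, so the integral is finite.
\end{proof}

By \eqref{eq:range}, the proposition applies with $a=s$ and with $a=s+\alpha$. Set
\begin{equation*}
    D=-\cL g_s,\qquad\eta=\frac{\kappa(s)\gamma_s}{\alpha(d-1)}>0,\qquad\rho=\frac{\kappa(s)C_s}{\alpha(d-1)}.
\end{equation*}
The case $a=s$ gives
\begin{equation}\label{eq:D}
    D\ge0,\qquad\eta\,g_{s+\alpha-1}\le D+\rho\,g_s.
\end{equation}
Whatever the sign of $\kappa(s+\alpha)$, the case $a=s+\alpha$ gives a constant $C\ge0$ such that
\begin{equation}\label{eq:upper}
    \cL g_{s+\alpha}\le C\,g_{s+2\alpha-1}.
\end{equation}
Note that \eqref{eq:gain} holds for any process satisfying
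\begin{equation}\label{eq:energy}
    \E\|M_t\|_H^2+\E\int_0^t\|M_r\|_D^2\dd r\le\|M_0\|_H^2,\qquad t\in[0,T].
\end{equation}
Indeed, \eqref{eq:energy} implies $\E\|M_r\|_H^2\le\|M_0\|_H^2$, and $\eta\|M_r\|_V^2\le\|M_r\|_D^2+\rho\|M_r\|_H^2$ by \eqref{eq:D}.

\section{Proof of Existence}\label{sec:existence}

Let $\Pi_N$ be the Fourier projection onto $\{|n|\le N\}$. For $Y$ in the Hilbert space $\Pi_NH\subset V$, Lemma \ref{lem:B} gives
\begin{equation*}
    \sum_j\|\Pi_NB[Y]\sigma_j\|_H^2\le\|Y\|^2_{\cK g_s}\lesssim N^2\|Y\|_H^2.
\end{equation*}
The Laplacian is also bounded on $\Pi_NH$. Hence
\begin{equation}\label{eq:galerkin}
    M^N=\Pi_N\big(M_0+\Phi(M^N)\big)
\end{equation}
is a stochastic differential equation in $\Pi_NH$ with bounded linear coefficients. Picard iteration produces an adapted solution in $L^2_\omega(C_t(\Pi_NH))$. By \eqref{eq:ito} and the previous bound,
\begin{equation*}
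    \E\|M^N_t\|_H^2\le\|M_0\|_H^2+\E\int_0^t\Big(\|M^N_r\|^2_{\cK g_s}-c_0\|M^N_r\|^2_{|n|^2g_s}\Big)\dd r.
\end{equation*}
The integrand is $-\|M_r^N\|_D^2$. So $\E\|M^N_t\|_H^2$ and $\E\int_0^T\|M^N_r\|_D^2\dd r$ are at most $\|M_0\|_H^2$, and by \eqref{eq:D} the sequence $(M^N)_N$ is bounded in $\mathbb V$.

Let $Y\in\mathbb V$ be a weak limit of a subsequence. The map $\Phi$ is bounded and linear, hence weakly continuous. The $\Pi_N$ are orthogonal projections of $X$ which converge strongly to the identity. We can therefore pass to the weak limit in \eqref{eq:galerkin}, in the space $L^2_{t,\omega}(X)$, and find $Y=M_0+\Phi(Y)$ for almost every $(t,\omega)$. The process $M=M_0+\Phi(Y)$ is adapted and continuous in $X$. It coincides with $Y$ in $\mathbb V$, so $\Phi(M)=\Phi(Y)$ and $M$ is a solution.

\section{Proof of Uniqueness and Regularization}\label{sec:uniqueness}

The rest of the theorem follows from an energy inequality which holds for every solution.

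\begin{proposition}\label{prop:energy}
Let $M$ be a solution, $0\le\tau\le t\le T$ and $A\in\cF_\tau$. Writing $\E_A[\,\cdot\,]=\E[\one_A\,\cdot\,]$, we have
\begin{equation}\label{eq:super}
    \E_A\Big[\|M_t\|_H^2+\int_\tau^t\|M_r\|_D^2\dd r\Big]\le\E_A\|M_\tau\|_H^2.
\end{equation}
\end{proposition}

\begin{proof}
If a weight $g$ is bounded and has bounded support, then $\|\cdot\|_g^2$ is a bounded quadratic form on $X$. So \eqref{eq:ito} and \eqref{eq:HS} give
\begin{equation}\label{eq:balance}
    \E_A\Big[\|M_t\|_g^2+c_0\int_\tau^t\|M_r\|^2_{|n|^2g}\dd r\Big]=\E_A\Big[\|M_\tau\|_g^2+\int_\tau^t\|M_r\|^2_{\cK g}\dd r\Big].
\end{equation}
All terms are nonnegative. By monotone convergence, \eqref{eq:balance} holds in $[0,\infty]$ for every weight. For $R>0$ we choose
\begin{equation*}
    g=w_R=\min\big(g_s,\;R^{2\alpha}g_{s+\alpha}\big).
\end{equation*}
By \eqref{eq:crude}, both $|n|^2w_R$ and $\cK w_R$ are $\lesssim R^{2\alpha}g_{s+\alpha-1}$. Since $M\in L^2_{t,\omega}(V)$, the two time integrals in \eqref{eq:balance} have finite expectation and can be subtracted.

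As $\cK$ has a nonnegative kernel, $\cL w(n)\le\cL\tilde w(n)$ whenever $w\le\tilde w$ everywhere and $w(n)=\tilde w(n)$. Now $w_R$ coincides with $g_s$ for $|n|\le R$, and with $R^{2\alpha}g_{s+\alpha}$ for $|n|>R$. Using \eqref{eq:upper} in the second region, we get
\begin{align*}
    &\cL w_R\le\cL g_s=-D&&\text{for }|n|\le R,\\
    &\cL w_R\le CR^{2\alpha}g_{s+2\alpha-1}\le Cg_{s+\alpha-1}&&\text{for }|n|>R.
\end{align*}
Therefore
\begin{equation*}
    \E_A\Big[\|M_t\|^2_{w_R}+\int_\tau^t\|\Pi_RM_r\|_D^2\dd r\Big]\le\E_A\|M_\tau\|_H^2+C\,\E\int_0^T\|(I-\Pi_R)M_r\|_V^2\dd r.
\end{equation*}
Let $R\to\infty$. The last term vanishes by dominated convergence. Since $w_R\uparrow g_s$ and $D\ge0$, the left-hand side increases to that of \eqref{eq:super}.
\end{proof}

We can now finish the proof of Theorem \ref{thm:main}. With $\tau=0$ and $A=\Omega$, \eqref{eq:super} is \eqref{eq:energy}, and \eqref{eq:gain} follows. The difference of two solutions with the same datum is a solution with datum zero. By \eqref{eq:energy} it vanishes almost surely at each time, and by continuity at all times simultaneously. This proves uniqueness.

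Next, \eqref{eq:super} shows that $\|M_t\|_H^2$ is a nonnegative supermartingale. Its paths are lower semicontinuous, because $\|\cdot\|_H^2$ is a supremum of bounded quadratic forms on $X$. Its supremum over $[0,T]$ thus equals its supremum over rational times. The maximal inequality for nonnegative supermartingales gives
\begin{equation*}
    \P\Big(\sup_{t\le T}\|M_t\|_H^2>\lambda\Big)\le\frac{\|M_0\|_H^2}{\lambda},\qquad\lambda>0.
\end{equation*}
So, after discarding a null set, the paths of $M$ are bounded in $H$. Being continuous in $X$, they are weakly continuous in $H$. As $M$ is adapted and $H$ is separable, $M$ is progressively measurable in $H$. \qed

\end{document}
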